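\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Non-negative curvature on fake lens spaces]{Non-negative curvature on fake lens spaces and fake projective spaces of dimension seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed smooth manifold homotopy equivalent to the lens space $S^7/\Z_3$ admits a metric of non-negative sectional curvature. This homotopy type contains infinitely many topological manifolds, each with $28$ smooth structures. We also prove that every homotopy $\RP^7$ with even Browder--Livesay invariant is PL homeomorphic to a non-negatively curved manifold. The metrics come from quotients of the Goette--Kerin--Shankar spheres, which are Seifert fibered over a $4$-orbifold singular along two projective planes. We express the invariants of these quotients as Dedekind-type sums and determine which values occur.
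\end{abstract}

\maketitle

\section{Introduction}

A fake lens space is the quotient of a homotopy sphere by a free action of a finite cyclic group. In dimension seven the curvature of the spheres themselves is well understood. Gromoll--Meyer found non-negative sectional curvature on one exotic $7$-sphere \cite{gm}, Grove--Ziller on those which are $S^3$-bundles over $S^4$ \cite{gz}, and Goette--Kerin--Shankar on all of them \cite{gks}. A recent preprint of He--Liu--Yau obtains positive curvature \cite{hly}.

Much less is known about the quotients. Grove--Ziller showed that every homotopy $\RP^5$ admits non-negative curvature \cite{gz}, but there are only finitely many of these, whereas the homotopy type of a $7$-dimensional lens space contains infinitely many manifolds. Dur\'an--P\"uttmann obtained non-negatively curved fake lens spaces from the Gromoll--Meyer sphere \cite{dp}. Goette--Kerin--Shankar obtained further examples from their own family \cite{gks2}, and this is the work closest to ours. Wermelinger classified the sixteen oriented homotopy projective spaces arising from $S^3$-bundles over $S^4$ \cite{wer}.

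In this paper we decide which fake lens spaces with fundamental group $\Z_3$ admit non-negative curvature in dimension seven: all of them do.

\begin{theorem}\label{thm:3}
Every closed smooth manifold homotopy equivalent to $S^7/\Z_3$ admits a metric of non-negative sectional curvature. More precisely, every smooth free action of $\Z_3$ on a homotopy $7$-sphere extends to an action of $SO(3)$ which preserves a metric of non-negative sectional curvature.
\end{theorem}

F\'elix--Oprea--Tanr\'e asked whether admitting non-negative curvature depends only on the homotopy type of a closed manifold. This fails in general (see \cite{dt}), but Theorem \ref{thm:3} shows that it holds for the homotopy type of $S^7/\Z_3$.

Our second result concerns involutions. An oriented homotopy $\RP^7$ has an integer invariant, due to Browder--Livesay, which obstructs desuspension of the covering involution. Each integer is attained by exactly four PL types \cite{ldm,wall}. The invariant vanishes on the examples in \cite{wer}. Every homotopy sphere $M$ in the family of \cite{gks} is fibered by $3$-spheres and carries a free isometric involution $T$, the antipodal map on the fibres (see Section \ref{sec:gks}).

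\begin{theorem}\label{thm:2}
A closed smooth manifold $N$ homotopy equivalent to $\RP^7$ is PL homeomorphic to one of the quotients $M/T$ if and only if its Browder--Livesay invariant is even. In that case $N\#\Sigma$ admits non-negative sectional curvature for some homotopy sphere $\Sigma$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:2} does not settle the curvature question for all homotopy projective spaces. We do not know whether odd Browder--Livesay invariants occur in non-negative curvature, or whether $\Sigma$ can always be taken to be standard.
\end{remark}

\subsection{Outline of the proofs}

Each sphere $M$ bounds a disc orbibundle $W$ over a $4$-orbifold whose singular set lies on two copies of $\RP^2$. Kawasaki's index theorem, applied to $W$ and its quotients, gives formulas for the $\rho$-invariants and Eells--Kuiper invariants of the quotients of $M$. For $M$ itself this recovers a formula of \cite{gks}, obtained there by the adiabatic limit method of Goette \cite{goe}. In dimension five, the classification of non-negatively curved circle bundles with finite cyclic fundamental group was studied by Ottenburger \cite{ott}.

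A fake lens space with fundamental group $\Z_3$ is determined by its $\rho$-invariant and its universal cover. The main task is to prescribe these two independently, although the sums involved have no closed form in general. We take the isotropy groups along the two projective planes to have orders $|a|$ and $7$. Along a suitable progression of values of $a$, a double pole makes $\rho$ a linear function of $a$ whose step is exactly the smallest one allowed by surgery theory. For fixed $a$, the isotropy of order $7$ makes the Eells--Kuiper invariant modulo $7$ a quadratic polynomial with non-degenerate leading part. It therefore takes every value, whatever the unevaluated sums may be. A similar argument works modulo $4$, and strong approximation in $SL_2$ produces the required integer parameters.

\subsection{Structure of the paper}

Section \ref{sec:inv} recalls the classifying invariants and explains how to compute them from an orbifold coboundary. Section \ref{sec:gks} describes the spheres and their symmetries, and Section \ref{sec:comp} computes the invariants. Theorems \ref{thm:3} and \ref{thm:2} are proved in Sections \ref{sec:3} and \ref{sec:2}.

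\section{Invariants of fake lens spaces}\label{sec:inv}

\subsection{Classification}

Let $\Gamma=\langle g\rangle$ have order $m\in\{2,3\}$ and act freely on a closed oriented $7$-manifold $M$, preserving orientation. Some multiple $kM$ bounds a compact oriented manifold $Y$ with a free $\Gamma$-action. The $\rho$-invariant is
\[
\rho(M/\Gamma)=\sign(g,Y)/k\in\Q .
\]
It does not depend on $Y$ or on the generator, and it changes sign with the orientation.

Let $N$ be a rational homology $7$-sphere with a spin structure and let $Z_0$ be a spin coboundary. The Eells--Kuiper invariant \cite{ek} is
\[
\mu(N)=\frac{p_1^2(Z_0)-4\sigma(Z_0)}{896}\in\Q/\Z .
\]
It is additive under connected sum, and $28\mu$ identifies the group of oriented homotopy $7$-spheres with $\Z_{28}$. A homotopy $\RP^7$ has two spin structures. We write $\delta(N)\in(\Q/\Z)/\pm$ for the difference of the two values of $\mu$. This pair of values has been used to study involutions in \cite{may,tz,wer}.

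We use the following known results.

\begin{theorem}\label{thm:class}
All manifolds below are closed, connected, smooth, oriented and $7$-dimensional, and all homeomorphisms and diffeomorphisms preserve orientation.
\begin{itemize}
\item[(1)] If $N$ and $N'$ are PL homeomorphic, then $N'$ is diffeomorphic to $N\#\Sigma$ for a homotopy sphere $\Sigma$.
\item[(2)] If $N$ is homotopy equivalent to $S^7/\Z_3$, then $\rho(N)\in\pm\frac19+\frac43\Z$. Two such manifolds with the same $\rho$-invariant are PL homeomorphic.
\item[(3)] If $N$ is homotopy equivalent to $\RP^7$, then $\rho(N)/8$ is its Browder--Livesay invariant, up to a universal sign. There are exactly four PL types for each value.
\end{itemize}
\end{theorem}

Part (1) holds because $PL/O$ is $6$-connected \cite{ks}. For (3) see \cite{hj}, \cite{ldm} and \cite[\S14D]{wall}. Part (2) is the case of order $3$ of the classification of Browder--Petrie--Wall \cite{bpw}, \cite[Theorem 14E.7]{wall}, and can also be read off from \cite{mw}. Indeed, the Whitehead group of $\Z_3$ vanishes, and the structure set of $L=S^7/\Z_3$ is infinite cyclic. The homomorphism $\rho-\rho(L)$ embeds it in $\Q$ and maps a subgroup of index $3$ onto $4\Z$, so its image is $\frac43\Z$. Since $\rho(L)=\pm\frac19$, the value of $\rho(N)$ also decides whether $N$ has the oriented homotopy type of $L$ or of $-L$. The topological and PL classifications agree because $H^3(L;\Z_2)=H^4(L;\Z_2)=0$.

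By (1), $\delta$ is an invariant of the PL type.

\subsection{Orbifold coboundaries}

Let $Z$ be a compact oriented $8$-orbifold whose singular set lies in the interior. A \emph{twisted sector} $F$ is a component of the space of pairs consisting of a point and a non-trivial conjugacy class $\gamma$ in its isotropy group. Its multiplicity $m_F$ is the order of the centraliser of $\gamma$ at a generic point of $F$. Split the normal bundle of $F$ formally into complex lines with Chern roots $x_j$, on which $\gamma$ rotates by angles $\theta_j$, and orient $F$ compatibly. Set
\[
\mathcal L(Z)=\sum_F\frac1{m_F}\int_F L(F)\prod_j\coth\Big(x_j+\frac{i\theta_j}2\Big).
\]
If $Z$ is spin, choose the real numbers $\theta_j$ so that the spin lift of $\gamma$ is the endpoint of the lifted path of rotations by $t\theta_j$, $0\le t\le1$, and set
\[
\mathcal A(Z)=\sum_F\frac1{m_F}\int_F\widehat A(F)\prod_j\frac1{2\sinh\frac12(x_j+i\theta_j)} .
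\]
For closed $Z$, Kawasaki's theorems \cite{kaw1,kaw2} state that
\begin{equation}\label{eq:kaw}
\sigma(Z)=\int_ZL(Z)+\mathcal L(Z),\qquad \int_Z\widehat A(Z)+\mathcal A(Z)\in\Z .
\end{equation}

\begin{lemma}\label{lem:orb}
(1) If $Z$ is spin and $N=\partial Z$ is a rational homology sphere, then
\[
\mu(N)=\frac{p_1^2(Z)-4\sigma(Z)}{896}+\mathcal A(Z)+\frac{\mathcal L(Z)}{224}\pmod 1 .
\]
(2) If $\Gamma$ acts on $Z$ preserving orientation, and freely on $M=\partial Z$, then
\[
\rho(M/\Gamma)=\sign(g,Z)-\frac{m\mathcal L(Z/\Gamma)-\mathcal L(Z)}{m-1}.
\]
\end{lemma}

\begin{proof}
For (1), apply (\ref{eq:kaw}) to $Z\cup-Z_0$. In degree $8$ we have $\widehat A+L/224=p_1^2/896$. Both $p_1^2$ and $\sigma$ are additive under gluing along a rational homology sphere, and the formula follows.

For (2), let $X=kZ\cup-Y$. Then
\[
m\sigma(X/\Gamma)-\sigma(X)=(m-1)\sign(g,X)=(m-1)k\big(\sign(g,Z)-\rho(M/\Gamma)\big).
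\]
By (\ref{eq:kaw}) the left side equals $k(m\mathcal L(Z/\Gamma)-\mathcal L(Z))$.
\end{proof}

\section{The Goette--Kerin--Shankar spheres}\label{sec:gks}

\subsection{Construction}

Call a triple of integers $(a,p,q)$ \emph{admissible} if $a,p$ are odd, $q$ is even and $\gcd(a,pq)=1$. We identify triples which differ by the sign of $a$ or by the sign of the pair $(p,q)$. We may thus assume that $a,\,p+q,\,p-q\equiv1\pmod4$. These three integers are the parameters used in \cite{gks}.

Let $S^3$ be the unit quaternions, $G=(S^3)^3$, and $Q=\{\pm1,\pm i,\pm j,\pm k\}$, embedded diagonally in $G$. Let $K\subset G$ be generated by $Q$ and the circle
\[
\kappa(\varphi)=(e^{ia\varphi},e^{i(p+q)\varphi},e^{i(p-q)\varphi}).
\]
Define $K'$ in the same way from a second admissible triple $(b,r,s)$, with $j$ in place of $i$. Both $K/Q$ and $K'/Q$ are circles, so there is a cohomogeneity one manifold
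\[
P=(G\times_KD^2)\cup_{G/Q}(G\times_{K'}D^2),
\]
where $\kappa(\varphi)$ rotates $D^2$ by $4\varphi$. By \cite{gz}, $P$ has a $G$-invariant metric of non-negative curvature. The subgroup $1\times\Delta S^3$ acts freely on $P$. By \cite{gks} the quotient $M=M(a,p,q;b,r,s)$ is $2$-connected, and $H^4(M;\Z)$ is cyclic of order $|n|$ whenever
\[
n=\tfrac12(b^2pq-a^2rs)
\]
is non-zero. From now on we assume $n=\pm1$, so that $M$ is a homotopy sphere.

The quotient metric on $M$ has non-negative curvature. It is preserved by the first factor of $G$ and by $T=(1,1,-1)$. The first factor acts through $SO(3)$, because $(-1,-1,-1)$ acts trivially on $P$.

\subsection{The Seifert fibration}

The quotient $B=(1\times S^3\times S^3)\backslash P$ is an orbifold with underlying space $S^4$. The remaining $S^3$ acts on it with principal orbit $S^3/Q$ and two singular orbits $S^3/Pin(2)=\RP^2$. The orbifold isotropy groups along these two orbits are cyclic of orders $|a|$ and $|b|$, and elsewhere they are trivial. Let $V\to B$ be the vector orbibundle associated to the representation $(g_2,g_3)y=g_2yg_3^{-1}$ on $\mathbb H$, and let $W$ be its disc bundle. Then $M=\partial W$, and $T$ acts as $-1$ on $V$.

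On $\mathbb H=\mathbb Cj\oplus\mathbb C$ the element $\kappa(\varphi)$ rotates by the angles $2p\varphi$, $2q\varphi$. If $a<0$, we replace $\varphi$ by $-\varphi$ and conjugate the complex structures on $D^2$ and on both of these lines. This preserves the orientation of $\mathbb H$. In local calculations we may therefore take $a,b>0$.

The circle $\{e^{it}\}\subset S^3$ lies in exactly one conjugate of $Pin(2)$. So it has two fixed points $z,z'\in B$, one on each projective plane. In a chart for $W$ at $z$, the lifts of $e^{it}$ are the rotations by
\begin{equation}\label{eq:angles}
(2a\varphi,\ 4\varphi,\ 2p\varphi,\ 2q\varphi),\qquad a\varphi\equiv t\pmod{2\pi}.
\end{equation}
The first plane is tangent to $\RP^2$, the second is normal to it in $B$, and the last two span $V$. We orient $B$ by the first two planes at $z$ and $V$ by the standard orientation of $\mathbb H$. This orients $W$ and $M$. The same description holds at $z'$, up to a sign $\epsilon$ in the orientation of $B$.

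Put $\theta=2\pi/3$, and let $\Z_3$ be generated by $e^{i\theta}\in S^3$. For the next lemma compare \cite{gks2}.

\begin{lemma}\label{lem:free}
The involution $T$ acts freely on $M$. If $3\nmid pqrs$, then $\Z_3$ acts freely on $M$.
\end{lemma}

\begin{proof}
The isotropy groups of $B$ have odd order, so none of their elements has eigenvalue $-1$ on $V$. Hence $T$ is free. The element $e^{i\theta}$ lies in no conjugate of $Q$ and in exactly one conjugate of $Pin(2)$, so it fixes only $z$ and $z'$ in $B$. At $z$ its lifts have $\varphi=2\pi(1+3k)/(3a)$. If $3\nmid pq$, neither $2p\varphi$ nor $2q\varphi$ lies in $2\pi\Z$. The same applies at $z'$.
\end{proof}

\section{Computing the invariants}\label{sec:comp}

\subsection{Characteristic numbers}

Define
\[
\lambda=\frac{p^2+q^2+4}{4a^2}-\frac{r^2+s^2+4}{4b^2}.
\]

\begin{lemma}\label{lem:char}
We have $\epsilon=-1$ and
\[
\int_Be(V)=\frac n{a^2b^2},\qquad\int_Bp_1(TB)=\frac2{a^2}-\frac2{b^2},\qquad\int_Bp_1(TB\oplus V)=2\lambda .
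\]
Consequently $\sigma(W)=n$ and $p_1^2(W)=4n(ab\lambda)^2$.
\end{lemma}

\begin{proof}
We use the localisation formula for circle actions on orbifolds \cite{mei}. An isolated fixed point contributes the restriction of the class, divided by the product of the equivariant Euler class and the order of the isotropy group. By (\ref{eq:angles}) this product is $a\cdot2t\cdot4t/a=8t^2$ at $z$ and $8\epsilon t^2$ at $z'$. Integrating the class $1$ gives $\epsilon=-1$.

At $z$ the classes $e(V)$, $p_1(TB)$, $p_1(V)$ restrict to $t^2/a^2$ times $4pq$, $4a^2+16$, $4p^2+4q^2$ respectively, and similarly at $z'$. This gives the three integrals. Finally, $H^4(W,M;\Q)\cong H^4(W;\Q)$ is spanned by the Thom class $U$. Writing $e=\int_Be(V)$, we have $\int_WU^2=e$ and $p_1(W)=(2\lambda/e)U$.
\end{proof}

\subsection{Computation of $\mu$, $\rho$ and $\delta$}

For an admissible triple $(a,p,q)$, put $\varphi_k=2\pi k/a$ and
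\begin{align*}
C(\varphi)&=\cot2\varphi\,\cot p\varphi\,\cot q\varphi,& C_T(\varphi)&=\cot2\varphi\,\tan p\varphi\,\tan q\varphi,\\
A(\varphi)&=\csc2\varphi\,\csc p\varphi\,\csc q\varphi,& A_T(\varphi)&=\csc2\varphi\,\sec p\varphi\,\sec q\varphi .
\end{align*}
Let $\sum^*$ denote a sum over the non-zero residues $k$ modulo $a$, and define
\begin{align*}
\mathcal D(a,p,q)&=\frac1{8a^2}\sum\nolimits^*(C'+14A')(\varphi_k),&
\mathcal E(a,p,q)&=\frac1{a^2}\sum\nolimits^*C_T'(\varphi_k),\\
\mathcal F(a,p,q)&=\frac{\cot a\theta}a\sum_{k\bmod a}C(\theta+\varphi_k),&
\mathcal J(a,p,q)&=\frac1{16a^2}\sum\nolimits^*A_T'(\varphi_k).
\end{align*}
Here $\mathcal F$ is defined when $3\nmid apq$. All four sums are unchanged by reversing the sign of $a$ or of $(p,q)$.

\begin{proposition}\label{prop:inv}
For $M=M(a,p,q;b,r,s)$ with $n=\pm1$ we have
\begin{align}
28\mu(M)&\equiv n\,\frac{(ab\lambda)^2-1}8+\mathcal D(a,p,q)-\mathcal D(b,r,s)\pmod{28},\label{eq:mu}\\
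\rho(M/T)&=n-\frac n{a^2b^2}-\mathcal E(a,p,q)+\mathcal E(b,r,s),\label{eq:rho2}\\
\delta(M/T)&=\pm\Big(\frac\lambda{16}-\frac1{24a^2}+\frac1{24b^2}+\mathcal J(a,p,q)-\mathcal J(b,r,s)\Big).\label{eq:delta}
\end{align}
If $3\nmid abpqrs$, then
\begin{equation}\label{eq:rho3}
\rho(M/\Z_3)=n-\mathcal F(a,p,q)+\mathcal F(b,r,s).
\end{equation}
\end{proposition}

Equation (\ref{eq:mu}) is the formula of \cite{gks} in our notation. We include its derivation because the other three formulas use the same calculation.

\begin{proof}
We compute the terms belonging to $(a,p,q)$. Since $\epsilon=-1$, those belonging to $(b,r,s)$ enter with the opposite sign.

\emph{The orbifold $W$.} Its isotropy groups have odd order and its underlying space is homotopy equivalent to $S^4$, so it has a unique spin structure. The non-trivial isotropy elements along the first $\RP^2$ are the $\kappa(\varphi_k)$. They rotate the normal space by $(4\varphi_k,2p\varphi_k,2q\varphi_k)$. These angles describe the spin lift of odd order, since $4+2p+2q$ is even.

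The non-trivial loop in $\RP^2$ exchanges $k$ and $-k$. So each pair $\{k,-k\}$ gives a twisted sector $S^2$ of multiplicity $a$. The tangent bundle and the three normal line bundles of this sphere are associated to the weights $2a,4,2p,2q$ of $\kappa$. Their Chern classes are therefore $2au,4u,2pu,2qu$ for a rational class $u$, and $\int_{S^2}u=1/a$. The integrands in $\mathcal L$ and $\mathcal A$ are
\[
i\,C(\varphi_k-2iu)\qquad\text{and}\qquad\tfrac i8A(\varphi_k-iu).
\]
Their terms linear in $u$ are $2uC'(\varphi_k)$ and $uA'(\varphi_k)/8$. Integrating and applying $\frac1{2a}\sum^*$, we obtain the contributions
\begin{equation}\label{eq:sectors}
\frac1{a^2}\sum\nolimits^*C'(\varphi_k)\ \text{ to }\mathcal L(W),\qquad\frac1{16a^2}\sum\nolimits^*A'(\varphi_k)\ \text{ to }\mathcal A(W).
\end{equation}
Lemmas \ref{lem:orb}(1) and \ref{lem:char} now give (\ref{eq:mu}).

\emph{The orbifold $W/T$.} The fixed set of $T$ has codimension $4$, so both of its lifts to the spin structure are involutions. They define two spin structures on $W/T$, which restrict to the two spin structures on $M/T$. One lift corresponds to the angles $(\pi,\pi)$ on $V$, and the other is its negative. There are three kinds of twisted sector, and each carries an extra factor $\frac12$, which we omit from the following list.

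First, there are the sectors of $W$. Second, there is the sector $B$ belonging to $T$. Its integrands are $\tanh x_1\tanh x_2$ and $-\frac14\widehat A(B)/(\cosh\frac{x_1}2\cosh\frac{x_2}2)$, with integrals
\[
\int_Be(V)=\frac n{a^2b^2},\qquad\int_B\Big(\frac{p_1(TB)}{96}+\frac{p_1(V)}{32}\Big)=\frac\lambda{16}-\frac1{24a^2}+\frac1{24b^2}.
\]
Third, there are the sectors belonging to $T\kappa(\varphi_k)$. Here $\pi$ is added to both angles on $V$, which replaces $C,A$ by $C_T,A_T$ in (\ref{eq:sectors}).

As $T$ acts trivially on $H^4(W;\Q)$, we have $\sign(T,W)=n$, and Lemma \ref{lem:orb}(2) gives (\ref{eq:rho2}). Changing the spin structure reverses the sign of the terms of the second and third kinds in $\mathcal A(W/T)$, and changes nothing else in Lemma \ref{lem:orb}(1). This gives (\ref{eq:delta}).

\emph{The orbifold $W/\Z_3$.} The sectors coming from $W$ contribute $\frac13\mathcal L(W)$. The remaining sectors at $z$ are points of multiplicity $3a$, given by (\ref{eq:angles}) with $\varphi=\pm(\theta+\varphi_k)$. Their integrand is the even function $\cot(a\varphi)C(\varphi)$. Hence
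\[
3\mathcal L(W/\Z_3)-\mathcal L(W)=2\mathcal F(a,p,q)-2\mathcal F(b,r,s).
\]
Since $\sign(e^{i\theta},W)=n$, Lemma \ref{lem:orb}(2) gives (\ref{eq:rho3}).
\end{proof}

\subsection{Integrality of the sums}

\begin{lemma}\label{lem:int}
(1) Fix $a$ and the residues of $p,q$ modulo $a$. Then $\mathcal D(a,p,q)=\alpha_0+\alpha_1p+\alpha_2q$ for constants $\alpha_0,\alpha_1,\alpha_2\in\Z[1/a]$.

(2) We have $a^2\mathcal E(a,p,q)\equiv a^2-1$ modulo $16\,\Z[1/a]$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/a}$ and $R=\Z[1/a,\zeta,i]$, so that $R\cap\Q=\Z[1/a]$. If $w=e^{ix}$ is a non-trivial $a$-th root of unity, then $w\pm w^{-1}$ are units of $R$, and they are congruent modulo $2$. It follows that $\csc x,\sec x\in2R$ and that $i\cot x,\ i\tan x\in1+2R$.

Write $(m_1,m_2,m_3)=(2,p,q)$. Then
\[
C'=-\sum_jm_j\csc^2(m_j\varphi)\prod_{l\ne j}\cot(m_l\varphi),\qquad A'=-A\sum_jm_j\cot(m_j\varphi).
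\]
At $\varphi=\varphi_k$ the coefficient of each $m_j$ depends only on residues modulo $a$, lies in $4R\cap\Q(\zeta)$, and is the same for $k$ and $-k$. Its sum over $k$ therefore lies in $8R$. The sum is rational because the Galois group permutes the terms. This proves (1).

For (2), we have
\[
C_T'=-2\csc^22\varphi\tan p\varphi\tan q\varphi+p\sec^2p\varphi\cot2\varphi\tan q\varphi+q\sec^2q\varphi\cot2\varphi\tan p\varphi .
\]
As $p$ is odd and $q$ is even, $C_T'(\varphi_k)\equiv\sec^2p\varphi_k$ modulo $8R$. Pairing $k$ with $-k$ gives $a^2\mathcal E\equiv\sum^*\sec^2\varphi_k=a^2-1$ modulo $16R$. Rationality follows as before.
\end{proof}

\section{Quotients by $\Z_3$}\label{sec:3}

For $c\in\Z$, put $a=1+294c$ and $b=7$. Let $X_c$ be the set of integer solutions of
\begin{equation}\label{eq:quadric}
49pq-a^2rs=2
\end{equation}
with $p,r$ odd, $q,s$ even and
\begin{equation}\label{eq:cong}
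\begin{gathered}
(49p,q)\equiv(1,2)\pmod a,\qquad(r,s)\equiv(1,-2)\pmod7,\\
(p,q,r,s)\equiv(1,1,1,2)\pmod3 .
\end{gathered}
\end{equation}
Each element of $X_c$ gives admissible triples with $n=1$, and hence a homotopy sphere $M$. By Lemma \ref{lem:free}, $\Z_3$ acts freely on $M$.

\subsection{The values of $\rho$}

\begin{proposition}\label{prop:rho}
There is a constant $\rho_0$ such that $\rho(M/\Z_3)=\rho_0+\frac43c$ for every $c$ and every element of $X_c$.
\end{proposition}

\begin{proof}
The term $\mathcal F(7,r,s)$ in (\ref{eq:rho3}) depends only on $r,s$ modulo $21$, so it is constant. It remains to compute $\mathcal F(a,p,q)$.

As $\varphi$ runs through the angles $\theta+\varphi_k$ modulo $2\pi$, so does $\psi=p\varphi$. By (\ref{eq:cong}) we have $\varphi\equiv49\psi$ and $q\varphi\equiv2\varphi-\theta$ modulo $2\pi$. Therefore
\[
\mathcal F(a,p,q)=\frac{\cot\theta}a\sum_{k\bmod a}h(\theta+\varphi_k),\qquad h(\psi)=\cot\psi\,\cot(98\psi)\cot(98\psi-\theta).
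\]
The function $h$ does not depend on $a$. It has period $\pi$, and its poles are the points $\psi_j=\pi j/294$ with $j\not\equiv1\pmod3$. They are simple, except for a double pole at the multiples of $\pi$. The limits of $h$ at $\pm i\infty$ are opposite, so its partial fraction expansion has no constant term:
\[
h(\psi)=-\frac{\cot\theta}{98}\csc^2\psi+\sum_jc_j\cot(\psi-\psi_j),
\]
where the sum is over the poles modulo $\pi$.

For odd $a$ of either sign we have
\[
\sum_{k\bmod a}\cot(\psi+\varphi_k)=a\cot a\psi,\qquad\sum_{k\bmod a}\csc^2(\psi+\varphi_k)=a^2\csc^2a\psi .
\]
The point $\theta=196\pi/294$ is not a pole of $h$. Since $a\equiv1\pmod{294}$, we have $a(\theta-\psi_j)\equiv\theta-\psi_j$ modulo $\pi$. Thus
\[
\mathcal F(a,p,q)=-\frac a{98}\cot^2\theta\csc^2\theta+\cot\theta\sum_jc_j\cot(\theta-\psi_j).
\]
The second term is independent of $a$. As $\cot^2\theta\csc^2\theta=\frac49$, the first term is a constant minus $\frac43c$.
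\end{proof}

\subsection{The values of $\mu$}

\begin{proposition}\label{prop:mu}
For each $c$, every oriented homotopy $7$-sphere arises from an element of $X_c$.
\end{proposition}

\begin{proof}
By (\ref{eq:mu}) and Lemma \ref{lem:int}(1), on $X_c$ the invariant $28\mu(M)$ is the residue modulo $28$ of the integer
\[
\nu=\frac{(7a\lambda)^2-1}8+\alpha_0+\alpha_1p+\alpha_2q-\beta_0-\beta_1r-\beta_2s,
\]
where $\alpha_i\in\Z[1/a]$ and $\beta_i\in\Z[1/7]$ are constants. We regard $\nu$ as a polynomial in $p,q,r,s$ with rational coefficients.

\emph{The coefficient $\beta_1$.} This is the only constant whose value we need. Since $(r,s)\equiv(1,-2)\pmod7$,
\[
392\beta_1=\sum_{k=1}^6\big(\csc^2\varphi\cot^22\varphi+14\cot\varphi\csc\varphi\csc^22\varphi\big)\Big|_{\varphi=2\pi k/7}.
\]
Each of $w=\cot^2\varphi$ and $v=\cot^2(\varphi/2)$ runs twice through the roots of $7X^3-35X^2+21X-1$. The sums of $X$, $X^2$, $X^{-1}$, $X^{-2}$, $(X-1)^{-1}$ over these three roots are $5$, $19$, $21$, $371$, $-\frac72$. The two trigonometric products equal
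\[
\frac14\Big(w^2-w-1+\frac1w\Big)\quad\text{and}\quad\frac1{64}\Big(v^2+6v+16+\frac{32}{v-1}-\frac6v-\frac1{v^2}\Big),
\]
so their sums over $k$ are $16$ and $-16$. Hence $\beta_1=-26/49$.

\emph{Local solutions.} Let $j,x,y$ be integers. For each prime $\ell$ dividing $42a$, take the following solution $(p,q,r,s)$ of (\ref{eq:quadric}) in the $\ell$-adic integers:
\begin{align*}
\ell\mid a:&\quad(1/49,\ 2,\ 1,\ 0),&\ell=2:&\quad(1,\ 2/49,\ 1+4j,\ 0),\\
\ell=3:&\quad(1,\ 1,\ 1,\ 47/a^2),&\ell=7:&\quad\Big(x,\ y,\ \frac{2-49xy}{2a^2},\ -2\Big).
\end{align*}
Each satisfies the conditions defining $X_c$ at its own prime. Equation (\ref{eq:quadric}) says that
\[
\begin{pmatrix}49p&a^2r\\ s/2&q/2\end{pmatrix}
\]
has determinant $1$. The map $SL_2(\Z)\to SL_2(\Z/d\Z)$ is onto for every $d$. So one integral matrix of determinant $1$ approximates all of these local matrices as closely as we wish. For a close approximation, its top entries are divisible by $49$ and $a^2$ respectively, and it defines an element of $X_c$.

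By continuity of $\nu$, it now suffices to show that $\nu$ takes all values modulo $4$ on the $2$-adic solutions and all values modulo $7$ on the $7$-adic solutions.

\emph{The prime $2$.} Here
\[
\lambda=\lambda_0-\frac2{49}\,j(1+2j),\qquad4\lambda_0=\frac{5+4/49^2}{a^2}-\frac5{49}\equiv4\pmod8 .
\]
So $\lambda_0$ is odd. As $j\mapsto j(1+2j)$ permutes the residues modulo $8$, the number $7a\lambda$ takes every odd value modulo $16$. Hence $((7a\lambda)^2-1)/8$ takes every value modulo $4$. The remaining terms of $\nu$ are a constant minus $4\beta_1j$, which is constant modulo $4$.

\emph{The prime $7$.} Let $\Lambda$ be the value of $49\lambda$ at $x=y=0$. Using $a\equiv1\pmod7$, we find $\Lambda\equiv-9/4\equiv3\pmod7$ and
\[
49\lambda\equiv\Lambda+\frac{49}4(x^2+xy+y^2)\pmod{7^3}.
\]
So $(7a\lambda)^2/8=a^2(49\lambda)^2/392$ differs from its value at $x=y=0$ by
\[
\frac\Lambda{16}(x^2+xy+y^2)\equiv-2(x^2+xy+y^2)\pmod7 .
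\]
The term $-\beta_1r$ differs from its value at $x=y=0$ by $-13xy/a^2\equiv xy$. Altogether,
\[
\nu\equiv-2x^2-xy-2y^2+\alpha_1x+\alpha_2y+\text{constant}\pmod7 .
\]
The quadratic part has discriminant $-15\not\equiv0\pmod7$. A translation therefore removes the linear terms. A non-degenerate binary quadratic form over a finite field takes every value, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

The quotient of a homotopy $7$-sphere by a free $\Z_3$-action is homotopy equivalent to $S^7/\Z_3$ \cite[\S14E]{wall}. Let $N$ be any closed smooth manifold of this homotopy type. By Theorem \ref{thm:class}(2), both $\rho(N)$ and $\rho_0$ lie in $\pm\frac19+\frac43\Z$. So we can orient $N$ such that $\rho(N)=\rho_0+\frac43c$ for some $c\in\Z$.

By Propositions \ref{prop:rho} and \ref{prop:mu}, some element of $X_c$ satisfies
\[
\rho(M/\Z_3)=\rho(N),\qquad\mu(M)=\mu(\widetilde N),
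\]
where $\widetilde N$ is the universal cover of $N$. Theorem \ref{thm:class}(1),(2) gives an oriented diffeomorphism $N\cong(M/\Z_3)\#\Sigma$. Passing to universal covers, we get $\widetilde N\cong M\#\Sigma\#\Sigma\#\Sigma$, so $3\mu(\Sigma)=0$. Since $3$ is prime to $28$, the sphere $\Sigma$ is standard and $N\cong M/\Z_3$.

This diffeomorphism lifts to $\widetilde N\cong M$ and identifies the deck group with the subgroup $\Z_3$ of $SO(3)$. The latter group preserves a metric of non-negative curvature on $M$. \qed

\section{Quotients by the involution}\label{sec:2}

\subsection{Proof that the Browder--Livesay invariant is even}

We work modulo $16$ in the ring of rational numbers with odd denominator. Both $a^2-1$ and $b^2-1$ are divisible by $8$. Hence Lemma \ref{lem:int}(2) gives $\mathcal E(a,p,q)\equiv a^2-1$ and $\mathcal E(b,r,s)\equiv b^2-1$. For the same reason,
\[
n-\frac n{a^2b^2}\equiv(a^2-1)+(b^2-1).
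\]
By (\ref{eq:rho2}), $\rho(M/T)\equiv2(b^2-1)\equiv0\pmod{16}$. Together with Theorem \ref{thm:class}(3), this proves that the condition in Theorem \ref{thm:2} is necessary.

\subsection{Realising the four PL types}

Let $k=2j$ be even. For $t\in\Z$, take $a=3$, $b=1$ and
\[
p=1+6t,\qquad q=9k-2-6t,\qquad r=1,\qquad s=2u,\quad u=j+t(3k-1-2t).
\]
The triples are admissible and $pq-9s=-2$, so $n=-1$. Since $p\equiv q\equiv1\pmod3$, we have
\[
C_T'(\pm\theta)=-4(p+q+2),\qquad A_T'(\pm\theta)=\frac{16}3+8(p+q).
\]
With $p+q=9k-1$, this gives
\[
\mathcal E(3,p,q)=-8k-\frac89,\qquad\mathcal J(3,p,q)=k-\frac1{27}.
\]
The sums for $b=1$ are empty. By (\ref{eq:rho2}) and (\ref{eq:delta}),
\[
\rho(M/T)=8k,\qquad\delta(M/T)=\pm\frac\lambda{16}.
\]
Substituting $p^2+q^2=(9k-1)^2-2(9s-2)$ into the definition of $\lambda$, we get
\[
\lambda=9j^2-j-1-u(u+1).
\]
As $3k-1$ is odd, $u$ runs through all residues modulo $16$ when $t$ does. Then $u(u+1)$ runs through all even residues, and $\lambda$ through all odd ones. So $\delta(M/T)$ takes the four values $\pm\frac1{16},\pm\frac3{16},\pm\frac5{16},\pm\frac7{16}$.

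We have found four distinct PL types with $\rho=8k$. By Theorem \ref{thm:class}(3) there are no others, so the condition in Theorem \ref{thm:2} is sufficient. The last assertion of that theorem follows from Theorem \ref{thm:class}(1). \qed

\end{document}
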